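\documentclass[reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta_\varepsilon}

\title[A barrier approach to a free boundary problem for MEMS]
{A barrier approach to the stationary free boundary problem for electrostatic MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Lauren\c{c}ot and Walker that the free boundary
model for an electrostatically actuated membrane has smooth steady states in a range of
voltages independent of the aspect ratio. One explicit barrier bounds the electrostatic
force and, at the same time, excludes singularities at the corners of the device. Only the
maximum principle, local Schauder theory, and Schauder's fixed point theorem are needed.
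A factor of the same barrier yields the small aspect ratio limit.
\end{abstract}

\keywords{MEMS, free boundary problem, barrier, small aspect ratio limit}
\subjclass[2020]{35R35, 35B50, 35J25, 74F15}

\maketitle

\section{Introduction}

In a basic type of microelectromechanical system (MEMS), an elastic membrane is stretched
over a rigid plate and is pulled toward it when a voltage is applied. The electric field
bends the membrane, and the shape of the membrane in turn determines the field, so that
the equilibria of the device solve a free boundary problem. Accounts of the modeling can
be found in \cite{LWsurvey,PB}.

In dimensionless variables the plate lies at height $z=-1$ and the membrane is the graph
of a function $u>-1$ over $I:=(-1,1)$. The gap between them is
$$
\Omega(u):=\{(x,z)\ :\ x\in I,\ -1<z<u(x)\}\,,
$$
and $\Gamma(u)$ stands for $\partial\Omega(u)$ with its four corners removed. Let
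$\e\in(0,1)$ be the aspect ratio of the device, let $\lambda>0$ measure the voltage, and
put $\De:=\e^2\partial_x^2+\partial_z^2$. A steady state consists of a displacement $u$
and a potential $\psi$ such that
\begin{align}
\De\psi&=0 &&\text{in }\Omega(u)\,,\label{P1}\\
\psi(x,z)&=\frac{1+z}{1+u(x)} &&\text{on }\partial\Omega(u)\,,\label{P2}\\
u''(x)&=\lambda\big(\e^2|\partial_x\psi|^2+|\partial_z\psi|^2\big)(x,u(x))
&&\text{in }I\,,\label{P3}\\
u(\pm1)&=0\,.\label{P4}
\end{align}
Condition \eqref{P2} means that $\psi=0$ on the plate, $\psi=1$ on the membrane, and
$\psi=1+z$ on the lateral sides.\footnote{In the arXiv version of \cite{LW} the right-hand
side of \eqref{P2} is misprinted as $1+z$. The model and the proofs there use \eqref{P2}.}
Setting $\e=0$ leads to the small aspect ratio model
\begin{equation}\label{P0}
u_0''=\frac{\lambda}{(1+u_0)^2}\ \text{ in }I\,,\qquad u_0(\pm1)=0\,,\qquad
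\psi_0(x,z)=\frac{1+z}{1+u_0(x)}\,,
\end{equation}
on which there is a large literature, see \cite{EGG,PB}.

\medskip

For $\e>0$, solutions to \eqref{P1}-\eqref{P4} were constructed by Lauren\c{c}ot and
Walker \cite{LW}. They map $\Omega(u)$ onto a rectangle and solve the transformed equation
in $W_2^2$. Trace and multiplication theorems in fractional Sobolev spaces then provide the
compactness for Schauder's fixed point theorem, and Grisvard's theory of curvilinear
polygons \cite{Gr} provides the regularity at the corners. This method was carried over to
two membranes in \cite{Ko}. The implicit function theorem, applied on top of the same
elliptic theory, gives a locally unique and stable branch of steady states \cite{ELW}, but
with a voltage threshold depending on $\e$; see the discussion in
\cite[Sect.~4]{LWsurvey}. A variational construction is available when bending is included
\cite{LWvar}. The purpose of this note is to give a simpler proof of the theorem of
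\cite{LW}, which we state with explicit constants.

\begin{thm}\label{A}
Let $\lambda_0:=1/60$ and $\kappa_0:=23/24$. For all $\e\in(0,1)$ and
$\lambda\in(0,\lambda_0]$, problem \eqref{P1}-\eqref{P4} has a solution $(u,\psi)$ such
that
$$
u\in C^{2+\alpha}([-1,1])\,,\qquad
\psi\in W_2^2\big(\Omega(u)\big)\cap C^{1+\alpha}\big(\overline{\Omega(u)}\big)
\cap C^{2+\alpha}\big(\Omega(u)\cup\Gamma(u)\big)
$$
for every $\alpha\in[0,1)$. Both $u$ and $\psi$ are even in $x$, the function $u$ is
convex, and
\begin{equation}\label{bounds}
-1+\kappa_0\le u\le0\ \text{ in }I\,,\qquad \|u\|_{W_\infty^2(I)}\le\frac1{\kappa_0}\,.
\end{equation}
\end{thm}

Section~\ref{Sec2} contains the proof. From \cite{LW} we keep the idea of applying
Schauder's theorem on a set of even convex displacements, the subtraction of the boundary
datum from $\psi$, and the use of comparison to bound the force. The new point is to
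require $u''$ to be bounded from \emph{below} as well as from above by multiples of
$\lambda$. For such $u$ we show in Lemma~\ref{L1} that
$$
0\le\frac{1+z}{1+u(x)}-\psi(x,z)\le(1-x^4)(1+z)\big(u(x)-z\big)\quad\text{in }\Omega(u)\,.
$$
The barrier on the right vanishes to first order on the membrane, which bounds the force
and gives back both bounds on $u''$. It vanishes to second order at the corners, so that
the usual local estimate can be rescaled to a $C^{1+\alpha}$-bound on all of $\Omega(u)$
(Lemma~\ref{L2}). That bound delivers both the continuity of the fixed point map and the
regularity of the solution. The transformed problem and its $W_2^2$-theory, the fractional
Sobolev spaces, and the theory of corner singularities all drop out. Combining a barrier
with rescaled local estimates at a corner is a classical device, see e.g. \cite{AK,Li};
what is particular here is that one global barrier treats all four corners and also closes
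the nonlinear argument.

\medskip

The second result of \cite{LW}, the justification of \eqref{P0}, is obtained in the same
way. We get convergence of the displacements in $W_\infty^2(I)$, where \cite{LW} has
$W_\infty^1(I)$.

\begin{thm}\label{B}
Fix any $\lambda>0$ and $\kappa_0\in(0,1)$, and suppose that $(u_\e,\psi_\e)$ solves
\eqref{P1}-\eqref{P4} and satisfies \eqref{bounds} for each $\e\in(0,1)$. Then, along some
sequence $\e_k\searrow0$,
$$
u_{\e_k}\longrightarrow u_0\ \text{ in }W_\infty^2(I)\,,\qquad
\psi_{\e_k}\mathbf 1_{\Omega(u_{\e_k})}\longrightarrow\psi_0\mathbf 1_{\Omega(u_0)}
\ \text{ in }L_2(\R^2)\,,
$$
where $(u_0,\psi_0)$ is a smooth solution to \eqref{P0}.
\end{thm}

In the proof, given in Section~\ref{Sec3}, a single comparison takes the place of the
energy and trace estimates of \cite{LW}.

\section{Steady states for small voltages: Proof of Theorem~\ref{A}}\label{Sec2}

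We use the following textbook facts about $\De$, which is the Laplacian in the variables
$(x/\e,z)$. Here $\alpha\in(0,1)$, $B_r(X)$ is the open disc of radius $r$ about $X$, and
$B_r:=B_r(0)$.

\begin{itemize}
\item[(a)] \emph{Maximum principle} \cite[Thm.~8.1]{GT}. Let $D$ be a bounded domain and
let $v$ belong to $W_2^1(D)$ or to $W_{2,\mathrm{loc}}^1(D)\cap C(\bar D)$. If
$-\De v\ge0$ weakly in $D$ and $v\ge0$ on $\partial D$, then $v\ge0$ in $D$.

\item[(b)] \emph{Local $C^{1+\alpha}$-estimate} \cite[Cor.~8.36]{GT}. Let $G$ be a
half-plane or a set $\{z<\gamma(x)\}$ with $\|\gamma'\|_{W_\infty^1(\R)}\le M$. If
$v\in W_2^1(G\cap B_2)$ vanishes on the (possibly empty) set $B_2\cap\partial G$, and if
$v$ and $\De v$ are bounded, then $v\in C^{1+\alpha}(\overline{G\cap B_1})$ and
$$
\|v\|_{C^{1+\alpha}(\overline{G\cap B_1})}\le c(\alpha,\e,M)
\big(\|v\|_{L_\infty(G\cap B_2)}+\|\De v\|_{L_\infty(G\cap B_2)}\big)\,.
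$$
(The constant depends on $\gamma$ only through $M$, because the shear
$(x,z)\mapsto(x,z-\gamma(x))$ flattens $\partial G$ and produces coefficients whose
ellipticity and Lipschitz bounds depend only on $\e$ and $M$.)

\item[(c)] \emph{Local $C^{2+\alpha}$-regularity} \cite[Lem.~6.18]{GT}. Let
$v\in C(\bar D)\cap C^2(D)$ satisfy $\De v=0$ in $D$. If $v$ agrees with a function in
$C^{2+\alpha}(\bar D)$ on a $C^{2+\alpha}$ boundary portion $T$ of $D$, then
$v\in C^{2+\alpha}(D\cup T)$.
\end{itemize}

We begin with some identities, valid for every $u\in W_\infty^2(I)$ with $u>-1$ and
$u(\pm1)=0$. By the Lax--Milgram theorem, \eqref{P1}-\eqref{P2} has a unique weak solution
$\psi_u\in W_2^1(\Omega(u))$, and it is smooth in $\Omega(u)$. The functions
$$
w_u(x,z):=\frac{1+z}{1+u(x)}-\psi_u(x,z)\,,\qquad b_u(x,z):=(1+z)\big(u(x)-z\big)
$$
satisfy $w_u=0\le b_u$ on $\partial\Omega(u)$ and
\begin{align}
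-\De w_u&=\e^2(1+z)f_u\,,\qquad f_u:=\frac{(1+u)u''-2(u')^2}{(1+u)^3}\,,\label{w}\\
-\De b_u&=2-\e^2(1+z)u''\,.\label{b}
\end{align}
If $\psi_u$ is of class $C^1$ up to the membrane, we set
\begin{equation}\label{q}
q_u(x):=\partial_z\psi_u(x,u(x))
=\frac1{1+u(x)}+\lim_{z\nearrow u(x)}\frac{w_u(x,z)}{u(x)-z}\,,\qquad x\in I\,.
\end{equation}
Differentiating $\psi_u(x,u(x))=1$ gives $\partial_x\psi_u=-u'q_u$ on the membrane, so that
\eqref{P3} with $\psi=\psi_u$ reads
\begin{equation}\label{ode}
u''=\lambda\big(1+\e^2(u')^2\big)q_u^2\quad\text{in }I\,.
\end{equation}

Now fix $\e\in(0,1)$ and $\lambda\in(0,1/60]$, and define
$$
\mathcal C:=\big\{u\in W_\infty^2(I)\ :\ u\text{ is even},\ u(\pm1)=0,\
\lambda\le u''\le5\lambda\text{ a.e.}\big\}\,.
$$
This set is convex and contains $\lambda(x^2-1)/2$. It is compact in $C^1([-1,1])$ by the
Arzel\`a--Ascoli theorem, as the last condition says that the difference quotients of $u'$
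lie in $[\lambda,5\lambda]$. For $u\in\mathcal C$ we have $u'(0)=0$, and integration gives
\begin{equation}\label{C}
xu'(x)\ge\lambda x^2\,,\qquad |u'(x)|\le5\lambda|x|\le\frac1{12}\,,\qquad
-\frac1{24}\le u(x)\le0\,,\qquad x\in I\,.
\end{equation}
In particular, every $u\in\mathcal C$ satisfies \eqref{bounds} with $\kappa_0=23/24$.
Below, $c$ denotes positive constants that depend only on $\e$ and on the H\"older exponent
in use. Everything rests on the following comparison.

\begin{lem}\label{L1}
If $u\in\mathcal C$, then $0\le w_u\le(1-x^4)\,b_u$ in $\Omega(u)$.
\end{lem}

\begin{proof}
By \eqref{C} we have $2(u')^2\le50\lambda^2\le\frac{23}{24}\lambda\le(1+u)u''$, whence
\begin{equation}\label{f}
0\le f_u\le 5\lambda\,(24/23)^2\le8\lambda\,.
\end{equation}
On the other hand, $-\De b_u\ge1$ by \eqref{b} and $x^3u'\ge\lambda x^4$ by \eqref{C}.
Therefore
\begin{align*}
-\De\big[(1-x^4)b_u\big]
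&=(1-x^4)(-\De b_u)+8\e^2(1+z)\,x^3u'+12\e^2x^2b_u\\
&\ge(1-x^4)+8\lambda\e^2(1+z)\,x^4\ \ge\ 8\lambda\e^2(1+z)\,,
\end{align*}
the last step being due to $8\lambda\e^2(1+z)\le1$. With \eqref{w} and \eqref{f} this shows
that
$$
0\le-\De w_u\le-\De\big[(1-x^4)b_u\big]\quad\text{in }\Omega(u)\,.
$$
Both $w_u$ and $(1-x^4)b_u$ vanish on $\partial\Omega(u)$, and (a) gives the claim.
\end{proof}

Since the barrier is quadratically small at the corners, the local estimate (b) does not
deteriorate as they are approached.

\begin{lem}\label{L2}
If $u\in\mathcal C$ and $\alpha\in(0,1)$, then $\psi_u$ belongs to
$C^{1+\alpha}(\overline{\Omega(u)})$, with norm at most $c$.
\end{lem}

\begin{proof}
By \eqref{C} it suffices to prove this for $w:=w_u$. Extend $u$ to $\R$ by its tangents at
$\pm1$ and put
$$
d_1:=1+x\,,\qquad d_2:=1-x\,,\qquad d_3:=1+z\,,\qquad d_4:=u(x)-z\,.
$$
These functions are $2$-Lipschitz on $\R^2$, and $\Omega(u)$ is the set where all four are
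positive. In $\Omega(u)$ we have $d_i\le2$ and, by Lemma~\ref{L1},
$0\le w\le2d_1d_2d_3d_4$.

Given $X\in\Omega(u)$, arrange $d_1(X),\dots,d_4(X)$ in nondecreasing order and let
$r=r(X)\in(0,1)$ be one quarter of the second number. Three of the $d_i$ are at least $4r$
at $X$, hence positive in $B_{2r}(X)$. So, within this disc, $\Omega(u)$ coincides with a
single set $\{d_j>0\}$. Two of the $d_i$ are at most $4r$ at $X$, hence at most $8r$ in
$B_{2r}(X)$. So $0\le w\le512r^2$ in $\Omega(u)\cap B_{2r}(X)$.

The function $v(Y):=r^{-2}w(X+rY)$ thus meets the assumptions of (b) with $M=1$,
$|v|\le512$, and $|\De v|\le1$, the latter by \eqref{w} and \eqref{f}. Scaling back, we find
$$
|\nabla w(X)|\le c\,r(X)\,,\qquad
|\nabla w(X)-\nabla w(Y)|\le c\,|X-Y|^\alpha\quad\text{for }Y\in\Omega(u)\cap B_{r(X)}(X)\,.
$$
Now take any $X,Y\in\Omega(u)$, labeled so that $r(Y)\le r(X)$. If $|X-Y|<r(X)$, the second
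inequality applies. If not, the first one gives
$|\nabla w(X)-\nabla w(Y)|\le2c\,r(X)\le2c\,|X-Y|^\alpha$.
\end{proof}

In particular, $q_u$ is defined for $u\in\mathcal C$ and belongs to $C^\alpha([-1,1])$ for
all $\alpha\in(0,1)$. The next lemma records what the fixed point argument requires of it.

\begin{lem}\label{L3}
For $u,v\in\mathcal C$, the functions $\psi_u$ and $q_u$ are even in $x$, and
$$
1\le q_u\le\frac{21}{10}\,,\qquad
\|q_u-q_v\|_{L_\infty(I)}\le c\,\|u-v\|_{L_\infty(I)}^{1/3}\,.
$$
\end{lem}

\begin{proof}
Evenness follows from the uniqueness of $\psi_u$. By Lemma~\ref{L1} the limit in \eqref{q}
lies in $[0,1]$, so $1\le q_u\le24/23+1<21/10$.

Let $\delta:=\|u-v\|_{L_\infty(I)}\in(0,1/24]$ and $m:=\min\{u,v\}$. The potentials $\psi_u$
and $\psi_v$ agree on the bottom and on the lateral sides of $\Omega(m)$. On its top, both
are within $c\delta$ of $1$ by Lemma~\ref{L2}. Hence $|\psi_u-\psi_v|\le c\delta$ in
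$\Omega(m)$ by (a). Put $t:=\delta^{2/3}<1/2$. For $x\in I$, the mean value theorem gives
$\zeta\in(m(x)-t,m(x))$ with
$$
|\partial_z\psi_u(x,\zeta)-\partial_z\psi_v(x,\zeta)|\le c\,\delta/t\,.
$$
As $\zeta$ is within $t+\delta\le2t$ of both $u(x)$ and $v(x)$, Lemma~\ref{L2} with
$\alpha=1/2$ yields $|q_u(x)-q_v(x)|\le c\,(\delta/t+t^{1/2})=2c\,\delta^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $u\in\mathcal C$ define $S(u)\in C^2([-1,1])$ by
$$
S(u)''=\lambda\big(1+\e^2(u')^2\big)q_u^2\,,\qquad S(u)(\pm1)=0\,.
$$
By Lemma~\ref{L3} and \eqref{C}, $S(u)$ is even and
$\lambda\le S(u)''\le\frac{145}{144}\big(\frac{21}{10}\big)^2\lambda<5\lambda$. Thus $S$
maps $\mathcal C$ into itself, and Lemma~\ref{L3} also shows that it is continuous in the
norm of $C^1([-1,1])$. Schauder's theorem provides a fixed point $u\in\mathcal C$. It
satisfies \eqref{ode}, so $u$ and $\psi:=\psi_u$ solve \eqref{P1}-\eqref{P4}. The symmetry,
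the convexity, and \eqref{bounds} have already been checked.

Let $\alpha\in(0,1)$. We have $\psi\in C^{1+\alpha}(\overline{\Omega(u)})$ by
Lemma~\ref{L2}, hence $u\in C^{2+\alpha}([-1,1])$ by \eqref{ode}, and hence
$\psi\in C^{2+\alpha}(\Omega(u)\cup\Gamma(u))$ by (c). Finally, let $X\in\Omega(u)$ and
$\varrho:=\frac12\min_id_i(X)$, so that $B_\varrho(X)\subset\Omega(u)$. In this disc the
components of $\nabla\psi-\nabla\psi(X)$ are annihilated by $\De$ and bounded by
$c\varrho^{3/4}$, by Lemma~\ref{L2}. The interior gradient estimate for harmonic functions
\cite[Thm.~2.10]{GT} gives $|D^2\psi(X)|\le c\varrho^{-1/4}$. Consequently,
$|D^2\psi|^2\le c\sum_id_i^{-1/2}$, which is integrable over $\Omega(u)$, and
$\psi\in W_2^2(\Omega(u))$.
\end{proof}

\section{Passage to the small aspect ratio model: Proof of Theorem~\ref{B}}\label{Sec3}

Let $\lambda$, $\kappa_0$, and $(u_\e,\psi_\e)$ be as in Theorem~\ref{B}. Of the regularity
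of $\psi_\e$ we use only that it is continuous on $\overline{\Omega(u_\e)}$ and $C^1$ up to
the membrane away from the corners. This holds for classical solutions and, by Sobolev's
embedding and (b), for solutions in $W_2^2(\Omega(u_\e))$. Let $w_\e$, $b_\e$, $f_\e$, and
$q_\e$ be formed from $(u_\e,\psi_\e)$ as in Section~\ref{Sec2}, so that
\eqref{w}-\eqref{ode} hold. The corners now play no role, and $b_\e$ alone serves as a
barrier.

\begin{lem}\label{L4}
Let $K:=3\kappa_0^{-5}$. If $\e^2\le\kappa_0$, then
$$
|w_\e|\le K\e^2\ \text{ in }\Omega(u_\e)\,,\qquad
\Big|q_\e-\frac1{1+u_\e}\Big|\le K\e^2\ \text{ in }I\,.
$$
\end{lem}

\begin{proof}
By \eqref{bounds}, $|f_\e|\le\kappa_0^{-3}+2\kappa_0^{-5}\le K$, so $|\De w_\e|\le K\e^2$ by
\eqref{w}. Moreover, $-\De b_\e\ge2-\e^2/\kappa_0\ge1$ by \eqref{b}. Applying (a) to
$K\e^2b_\e\pm w_\e$, we obtain
$$
|w_\e(x,z)|\le K\e^2\,b_\e(x,z)\le K\e^2\big(u_\e(x)-z\big)\,,\qquad(x,z)\in\Omega(u_\e)\,.
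$$
In view of \eqref{q}, this implies both estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Lemma~\ref{L4}, \eqref{ode}, and \eqref{bounds} give
\begin{equation}\label{res}
\Big\|u_\e''-\frac\lambda{(1+u_\e)^2}\Big\|_{L_\infty(I)}=O(\e^2)\qquad\text{as }\e\to0\,.
\end{equation}
By \eqref{bounds}, the family $(u_\e)$ is relatively compact in $C^1([-1,1])$. Choose
$\e_k\searrow0$ such that $u_{\e_k}$ converges in that space to some $u_0$; then
$u_0\ge-1+\kappa_0$ and $u_0(\pm1)=0$. By \eqref{res}, $u_{\e_k}''$ converges to
$\lambda(1+u_0)^{-2}$ in $L_\infty(I)$. Hence $u_{\e_k}\to u_0$ in $W_\infty^2(I)$, and
$u_0$ solves the equation in \eqref{P0} and is therefore smooth.

The functions $\psi_{\e_k}\mathbf 1_{\Omega(u_{\e_k})}$ vanish outside $I\times(-1,0)$ and
take values in $[0,1]$ by (a). By the first estimate of Lemma~\ref{L4} they converge to
$\psi_0\mathbf 1_{\Omega(u_0)}$ at every point off the graph of $u_0$. Dominated convergence
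gives the convergence in $L_2(\R^2)$.
\end{proof}

\end{document}
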